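# Overloaded MISO Broadcast Channel with Delayed and Evolving CSIT: Lossless Delay and a Non-Polygonal Tradeoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** This work asks how late and how coarse feedback can be when an $M$-antenna transmitter serves $K\ge M+2$ users over a block fading channel. We show that the full $M$ degrees of freedom (DoF) are achievable whenever the evolving channel state information at the transmitter (CSIT) has average quality exponent $\bar\alpha\ge 1-1/M$. In particular, feedback may arrive a fraction $1/M$ of the coherence period late at no cost.

We then prove that, for linear schemes, $1/M$ is the exact limit for every $K\ge M+2$. Existing outer bounds allow a delay that approaches the whole coherence period as $K$ grows.

For $K\ge M+3$ we also determine the price of exceeding this limit. At fractional delay $1/M+\delta$, the best linear scheme loses
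$$\Theta(\delta^{v+1})\ \text{DoF},\qquad v=(M-1)(K-M-1).$$
The linear delay–DoF tradeoff is therefore not piecewise linear. The achievability results are information theoretic. The converse is proved for linear schemes, and not for arbitrary codes.

## I. Introduction

### A. Channel model

A transmitter with $M\ge2$ antennas has an independent message for each of $K$ single-antenna users. Time is divided into coherence blocks of $T$ slots. In slot $t$ of block $\ell$, user $k$ receives
$$y_{k,\ell,t}=h_{k,\ell}\,x_{\ell,t}+\omega_{k,\ell,t}.$$
The row vectors $h_{k,\ell}\in\mathbb C^{1\times M}$ have i.i.d. $\mathcal{CN}(0,1)$ entries and are independent across users and blocks. The noise is i.i.d. $\mathcal{CN}(0,1)$, and $\mathbb E\|x_{\ell,t}\|^2\le P$. The sum DoF is the pre-log factor of the sum capacity. It never exceeds $M$.

### B. Delay-and-quality effects of feedback

Maddah-Ali and Tse [2] discovered that CSIT is useful even if it arrives after the channel has changed. The works [3], [4] combined such delayed CSIT with imperfect current CSIT for two users, and [5] found the sum DoF for $K\le M$ users.

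Chen and Elia [1] allowed the quality of current CSIT to improve during the block. With two users and perfect delayed CSIT, their DoF region is a polygon determined by the average quality $\bar\alpha$. One consequence is that any delay or imperfection costs DoF.

Overloaded systems, with $K>M$, behave differently. Lee and Heath [6] showed that with $K=M+1$, all $M$ DoF survive a feedback delay of $T/(M+1)$. In the other direction, the outer bounds of [7], [8] require only $\bar\alpha\ge M/K$ for full DoF. This is attainable when users can take turns providing current CSIT [7]. Taking turns is impossible when every user's feedback is late at the start of every block.

For $K\ge M+2$, the largest lossless fractional delay was thus, to our knowledge, only known to lie between $1/(M+1)$ and $1-M/K$. All the tradeoffs just mentioned are piecewise linear. This leaves the following questions.

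- Can a large user population make up for almost any feedback delay?
- Can CSIT that is never perfect within the block still give the full DoF?
- What is the cost of missing the feedback deadline by a small amount?

Our methods draw on several earlier ideas:

- Using late CSIT to repair earlier transmissions comes from [2], [6].
- Monomial precoding is due to Cadambe and Jafar [10].
- Serving many users with one sum of aligned terms underlies ergodic and blind alignment [11]–[13].
- Forwarding quantized residuals in a separate power layer follows [1], [3].
- Our converse is an instance of the polynomial method, in the spirit of [14].

### C. Quantification of evolving CSIT quality

We use the CSIT model of [1]. In slot $t$ of block $\ell$, the transmitter knows an estimate $\hat h_{k,\ell,t}$ of each channel. The estimate and its error are independent Gaussian vectors with i.i.d. entries. The error entries have variance $P^{-\alpha_t}$, where $0\le\alpha_1\le\dots\le\alpha_T\le1$. We write
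$$\bar\alpha=\frac1T\sum_{t=1}^T\alpha_t .$$
The transmitter learns the channels exactly when the block ends. The receivers know all channels and estimates.

The *late-feedback* setting of [6] has a fractional delay $\gamma$, with $\gamma T$ an integer. The first $\gamma T$ slots of each block are *blind*: nothing is known about the current channels. The remaining slots are *informed*: the current channels are known exactly. This corresponds to $\bar\alpha=1-\gamma$. Let $D(\gamma)$ be the optimal sum DoF.

Linear schemes are defined as in [9]. A scheme spans $n$ slots, forming a whole number of blocks, and carries $d_k$ symbols $w_k$ for user $k$. The input in slot $s$ is $\sum_kV_{k,s}w_k$. The precoders $V_{k,s}$ are measurable functions of the channels of earlier blocks, and also of the current block if $s$ is informed.

Let $V_k\in\mathbb C^{Mn\times d_k}$ stack the precoders of user $k$, and let $H_k\in\mathbb C^{n\times Mn}$ be its block-diagonal channel matrix. The scheme is decodable if, almost surely, there are matrices $A_k$ with
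$$A_kH_kV_k=I,\qquad A_kH_kV_j=0\quad(j\ne k).\tag{1}$$
The *linear sum DoF* $L(\gamma)$ is the supremum of $\sum_kd_k/n$ over decodable schemes of all lengths.

Bounding the precoders and decoders by a large constant, and treating the remaining channel realizations as erasures, gives $L(\gamma)\le D(\gamma)\le M$.

### D. Structure of paper

Section II states the results. Section III gives three schemes, and Section IV proves the outer bound. The appendices contain the details of the third scheme and the proof of the corollary.

### E. Notation and conventions

Logarithms are to base 2, and $\circ$ is the entrywise product of matrices. Throughout,
$$v=(M-1)(K-M-1),\qquad \delta=\gamma-1/M .$$
We use two standard facts. A nonzero rational function of a random vector with a density is almost surely nonzero. The matrix of values of $N$ linearly independent polynomials at $N$ generic points is invertible.

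## II. DoF of the overloaded MISO BC with evolving CSIT

All results hold for every coherence period $T$.

### A. Evolving current CSIT

**Theorem 1.** *If $K\ge M+2$ and $\bar\alpha\ge1-1/M$, the optimal sum DoF is $M$.*

**Example 1.** Take $M=2$ and $K=4$. Both DoF are achievable with perfect feedback that arrives halfway through the block. They are also achievable with constant quality $\alpha_t=1/2$, and with any other profile of average $1/2$. This average equals the value $M/K$ in [7], [8].

### B. The largest lossless delay

**Theorem 2.** *Let $K\ge M+2$. Then $L(\gamma)=M$ if and only if $\gamma\le1/M$. For $\delta>0$,*
$$M-L(\gamma)\ \ge\ \frac{\delta^{v+1}}{2M(v+1)^v}.\tag{2}$$

For linear schemes, user number $M+2$ is therefore the last one that extends the feedback deadline.

**Example 2.** For $M=2$ and $K=100$, the condition $\bar\alpha\ge M/K$ would permit $\gamma=0.98$. Every linear scheme loses DoF as soon as $\gamma>1/2$.

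### C. Beyond the lossless delay

The exponent in (2) is exact.

**Theorem 3.** *Let $K\ge M+3$ and $0<\delta\le1/(4M^3v)$. Then*
$$\frac{\delta^{v+1}}{2M(v+1)^v}\ \le\ M-L(\gamma)\ \le\ 2\,(4M^3v\,\delta)^{v+1}.$$
*The right-hand side also bounds $M-D(\gamma)$.*

The number $v$ counts the parameters of $K$ channel directions that cannot be removed by a change of transmit basis. Each additional user leaves the deadline unchanged, but raises the exponent of the penalty by $M-1$.

Call a tradeoff *polygonal* if one piecewise linear function with finitely many pieces describes it for all $T$ and $\gamma$.

**Corollary 3.1.** *For $K\ge M+3$, the linear tradeoff $L$ is not polygonal. Moreover, either the optimal tradeoff $D$ is not polygonal, or nonlinear codes achieve $M$ DoF at delays for which no linear scheme does.*

**Example 3.** For $M=2$ and $K=5$, and for $0<\delta\le1/64$,
$$\delta^3/36\ \le\ 2-L(1/2+\delta)\ \le\ 2(64\delta)^3 .$$
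With six users the loss is of order $\delta^4$.

## III. Communication schemes

### A. Basic notation and conventions

*Normal form of the channel.* Let $z\in\mathbb C^v$ have coordinates $z_i$ indexed by the pairs $i=(k,m)$ with $M+2\le k\le K$ and $2\le m\le M$. Define row vectors $f_k(z)\in\mathbb C^{1\times M}$ as follows:

- $f_1,\dots,f_M$ are the unit vectors;
- $f_{M+1}=(1,\dots,1)$;
- $f_k=(1,z_{k,2},\dots,z_{k,M})$ for $k\ge M+2$.

Almost surely, the channels of a block can be written as
$$h_k=\lambda_kf_k(z)G,\qquad \lambda_k\ne0,\quad\lambda_{M+1}=1,\quad G\ \text{invertible}.\tag{3}$$
To see this, write $h_{M+1}=\sum_{k\le M}\mu_kh_k$, take $\mu_kh_k$ as row $k$ of $G$, and expand the other channels in these rows. This change of variables is birational, so $(z,G)$ has a density. An input $x$ gives user $k$ the value $f_k(z)Gx$.

*Rounds.* A round is a finite sequence of slots in distinct, increasing blocks. Suppose it delivers $d$ symbols using $n_I$ informed slots and $n_B$ slots that may be blind. Then
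$$L(\gamma)\ge \frac{d}{n^*},\qquad n^*=\max\Big\{n_B+n_I,\ \frac{n_I}{1-\gamma}\Big\}.\tag{4}$$
Indeed, group the blocks into frames of $J$ blocks. Start $\lfloor JT/n^*\rfloor$ rounds in each frame, and place the successive slots of a round in successive frames. Each frame has enough slots of both kinds. Let the number of frames grow, and then let $J$ grow.

*Stars.* Fix constants $a_{i,l}$ for $l\ge0$. For a multi-index $\nu\in\mathbb Z_{\ge0}^v$ put
$$\psi_\nu(z)=\prod_i\prod_{l<\nu_i}(z_i-a_{i,l}).$$
These polynomials have distinct leading monomials, so they are linearly independent. With $\mathbf 1_i$ the $i$th unit multi-index,
$$z_i\psi_\nu=\psi_{\nu+\mathbf 1_i}+a_{i,\nu_i}\psi_\nu .\tag{5}$$
A *star* $e=(k,\nu)$, with $k\ge M+2$, consists of the $M-1$ directed edges $\nu\to\nu+\mathbf 1_{(k,m)}$. Each scheme is specified by a finite set $\mathcal E$ of stars. The set $\mathcal N$ of *nodes* consists of all endpoints of their edges.

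*Symbols and checks.* Each user $k\le M+1$ has one symbol $w_{k,\nu}$ for each node. Each star $e=(k,\nu)$ carries one symbol $w_e$ for user $k$. There is one *check* for each node and one for each star:
$$Q_\nu w=w_{M+1,\nu}-\sum_{m=1}^Mw_{m,\nu},$$
$$Q_ew=w_e-w_{1,\nu}-\sum_{m=2}^M\big(w_{m,\nu+\mathbf 1_i}+a_{i,\nu_i}w_{m,\nu}\big),\qquad i=(k,m).$$
Let $Q$ be the matrix of all checks. It has full row rank, and its kernel $\mathcal K$ is parametrized by the *free coordinates* $w_{m,\nu}$ with $m\le M$. The number of symbols is
$$d=M|\mathcal N|+(|\mathcal N|+|\mathcal E|).$$

All schemes follow one plan. Blind slots let the users form an estimate $\hat w$, each user holding its own part, with $Q\hat w=Qw$. Informed slots then deliver the residual $w-\hat w\in\mathcal K$.

### B. Informed slots and blind slots

**Lemma 1.** *Given any $\kappa\in\mathcal K$, a linear transmission over $(\lceil|\mathcal N|^{1/v}\rceil+1)^v$ informed slots in distinct blocks gives every user its own part of $\kappa$.*

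*Proof.* Let $n_0=\lceil|\mathcal N|^{1/v}\rceil$, and fix $n_0^v$ generic points $\zeta_\tau\in\mathbb C^v$. The matrix $[\psi_\nu(\zeta_\tau)]$ has full row rank. So there are vectors $\xi_\tau\in\mathbb C^M$, linear in $\kappa$, with
$$\sum_\tau\psi_\nu(\zeta_\tau)\,\xi_{\tau,m}=\kappa_{m,\nu}\qquad(m\le M,\ \nu\in\mathcal N).$$
Let $\phi(z)$ be the $\mathbb C^M$-valued polynomial, of degree less than $n_0$ in each variable, with $\phi(\zeta_\tau)=\xi_\tau$.

In a slot with parameters $(z,G)$, send $G^{-1}\phi(z)$. This requires no knowledge of future channels. User $k$ observes a value of the polynomial $f_k(z)\phi(z)$, whose degree in each variable is at most $n_0$. Almost surely, $(n_0+1)^v$ slots determine this polynomial.

User $k$ can therefore compute $\sum_\tau\psi_\nu(\zeta_\tau)f_k(\zeta_\tau)\xi_\tau$. For $k\le M$ this equals $\kappa_{k,\nu}$. For $k=M+1$ it equals $\kappa_{M+1,\nu}$, because $Q_\nu\kappa=0$. For a star $e=(k,\nu)$ it equals $\kappa_e$, by (5) and $Q_e\kappa=0$. ∎

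The number of slots in Lemma 1 is $(1+o(1))|\mathcal N|$ as $|\mathcal N|\to\infty$.

Call a $d\times M$ matrix $\Omega$ a *$z$-combiner* if every row belonging to user $k$ is a multiple of $f_k(z)$. If $x$ was sent in a slot with parameters $(z,G)$, each user can compute its own part of $\Omega Gx$.

**Lemma 2.** *Let $\Gamma$ have $M$ columns and one row for each check. A $z$-combiner with $Q\Omega=\Gamma$ exists if there are numbers $(c_\nu)_{\nu\in\mathcal N}$ such that*
$$c_{\nu+\mathbf 1_i}=(z_i-a_{i,\nu_i})\,c_\nu-\widetilde\Gamma_{e,m}\tag{6}$$
*for every edge of every star $e=(k,\nu)$. Here $i=(k,m)$ and*
$$\widetilde\Gamma_{e,m}=\Gamma_{e,m}-z_i\Gamma_{e,1}+z_i\Gamma_{\nu,1}-\Gamma_{\nu+\mathbf 1_i,m}-a_{i,\nu_i}\Gamma_{\nu,m}.$$
*If the rows of some stars are left unprescribed, their edges may be ignored.*

*Proof.* Choose the rows of $\Omega$ as follows:

- $c_\nu f_{M+1}$ for the symbol $w_{M+1,\nu}$;
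- $(c_\nu-\Gamma_{\nu,m})f_m$ for $w_{m,\nu}$ with $m\le M$;
- $(c_\nu-\Gamma_{\nu,1}+\Gamma_{e,1})f_k(z)$ for $w_e$.

The node rows of $Q\Omega$ and the first entry of each star row are then as required. Entry $m\ge2$ of star row $e$ is correct exactly when (6) holds. ∎

If each node has at most one incoming edge, (6) can always be solved in order of increasing degree $\sum_i\nu_i$.

### C. Scheme $\mathcal X_1$: full DoF at delay $1/M$

This scheme serves only users $1,\dots,M+2$, so here $z$ has $M-1$ coordinates. Set all $a_{i,l}=0$, and take the $N$ stars
$$\big(M+2,\ j\,\mathbf 1_{(M+2,2)}\big),\qquad j=0,\dots,N-1 .$$
No node has two incoming edges. There are $(M-1)N+1$ nodes, $MN+1$ checks, and $d=M^2N+M+1$ symbols.

*Phase 1.* Send the checks $Qw$ over $N+1$ blind slots, $M$ at a time, padding the last slot with zeros. Let $J_s$ be the matrix that returns the entries of the input $x_s$ to their places in the check vector. Thus $Qw=\sum_sJ_sx_s$.

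By Lemma 2, there is a $z_s$-combiner with $Q\Omega_s=J_sG_s^{-1}$. The users form
$$\hat w=\sum_s\Omega_sG_sx_s,\qquad\text{which satisfies}\qquad Q\hat w=\sum_sJ_sx_s=Qw .\tag{7}$$

*Phase 2.* Using delayed CSIT, the transmitter computes $w-\hat w\in\mathcal K$ and delivers it by Lemma 1.

*DoF calculation.* We have $n_B=N+1$ and $n_I=(1+o(1))(M-1)N$. Letting $N\to\infty$ in (4) gives $L(\gamma)=M$ for $\gamma\le1/M$.

### D. Scheme $\mathcal X_2$: delay beyond $1/M$, for $K\ge M+3$

To use more blind slots, we close loops in the graph. Each loop obstructs (6), and removing the obstructions separately would cost one broadcast symbol per loop. We arrange for $p^v$ loops to share two broadcast symbols, where each loop has length of order $p$.

#### 1) An alignment lemma

Fix an integer $p\ge2$. Let $n_1\ge p^{2v}2^{vp}$ and $N=n_1^{vp}$. For each $b\in\{1,\dots,p\}^v$ and $\tau\le N$, take an array $X^{b,\tau}\in\mathbb C^{v\times p}$, and define
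$$z^{b,\tau}=\big(X^{b,\tau}_{i,b_i}\big)_i,\qquad \pi_{b,\tau}(z)=\prod_i\prod_{l\ne b_i}\big(z_i-X^{b,\tau}_{i,l}\big).$$
Let $\Phi_b$ be the $N\times N$ matrix whose row $\tau$ lists all monomials in the entries of $X^{b,\tau}$ with exponents below $n_1$.

**Lemma 3.** *Suppose every $\Phi_b$ is invertible. Let $Y$ be the block matrix with blocks $Y_{b'b}=\Phi_{b'}\Phi_b^{-1}$. Let $\Pi$ have entry $\pi_{b',\tau'}(z^{b,\tau})$ in row $(b',\tau')$ and column $(b,\tau)$. Then $\operatorname{rank}Y=N$, and*
$$\operatorname{rank}\Big(Y\circ\Pi-\operatorname{diag}\big(\pi_{b,\tau}(z^{b,\tau})\big)\Big)\le N .$$

*Proof.* The matrix $Y$ factors through $\mathbb C^N$ and has identity diagonal blocks. This gives its rank, and shows that the diagonal blocks of the displayed difference vanish.

For $b'\ne b$, choose $i$ with $b_i\ne b_i'$ and set $l=b_i$. Let $\Delta_b$ and $\Delta_{b'}$ be the diagonal matrices with entries $X^{b,\tau}_{i,l}$ and $X^{b',\tau}_{i,l}$ respectively.

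Multiplication by $\Delta_b$ sends each column of $\Phi_b$ to the column whose $(i,l)$ exponent is one higher. The exceptions are the $N/n_1$ columns where that exponent is maximal. The same holds for $b'$. Since $Y_{b'b}\Phi_b=\Phi_{b'}$, the matrix $(Y_{b'b}\Delta_b-\Delta_{b'}Y_{b'b})\Phi_b$ vanishes outside the exceptional columns. Hence
$$\operatorname{rank}(Y_{b'b}\Delta_b-\Delta_{b'}Y_{b'b})\le N/n_1 .$$
This difference is the entrywise product of $Y_{b'b}$ with $X^{b,\tau}_{i,l}-X^{b',\tau'}_{i,l}$, which is one factor of $\pi_{b',\tau'}(z^{b,\tau})$.

Every other factor is a function of the column minus a function of the row, so multiplying by it at most doubles the rank. Each off-diagonal block thus has rank at most $2^{vp}N/n_1$. There are fewer than $p^{2v}$ such blocks. ∎

In the scheme, the entries $X^{b,\tau}_{i,l}$ with $l\ne b_i$ are generic constants fixed in advance. The vector $z^{b,\tau}$ will be the channel parameter of a blind slot. Almost surely, all $\Phi_b$ are invertible and all $\pi_{b,\tau}(z^{b,\tau})$ are nonzero.

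#### 2) The graph

Let $i_0=(M+2,2)$. Call the coordinates of user $M+2$ *group I*, and all other coordinates *group II*. Both groups are nonempty because $K\ge M+3$.

A *loop* starts at a base node. Its top node is obtained by adding $p$ in coordinate $i_0$ and $p-1$ in every other coordinate. Base and top are joined by two monotone lattice paths, each of length $\Lambda=v(p-1)+1$:

- Path 1 makes all group I steps and then all group II steps. Its first step is in direction $i_0$.
- Path 2 makes all group II steps and then all group I steps. Its last step is in direction $i_0$.

For every step, we include the star that contains it. The first star of path 1 is the *opening* star. The last star of path 2 is the *closing* star.

We place $C=MNp^v$ loops in series, the top of each being the base of the next. They are labelled $\chi=(b,\tau,j)$ with $j\le M$.

Different loops use disjoint ranges of the constants $a_{i,l}$. In direction $i$, loop $(b,\tau,j)$ uses the $p-1$ values $X^{b,\tau}_{i,l}$ with $l\ne b_i$. In direction $i_0$ these are preceded by $0$. Unassigned constants are $0$. The factors $z_i-a_{i,\nu_i}$ on path 1 after its first step therefore multiply to $\pi_{b,\tau}(z)$.

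We claim that each top has two incoming edges, and every other node has at most one. Edges of different loops end at different degrees. Within one of the four legs of a loop, different stars also end at different degrees. Relative to the base, the endpoints on the four legs have the following group I and group II parts:

| Leg | Group I part | Group II part |
|---|---|---|
| Path 1, first leg | nonzero | zero |
| Path 1, second leg | complete | nonzero |
| Path 2, first leg | zero | nonzero |
| Path 2, second leg | nonzero | complete |

Two different legs can thus share an endpoint only at the top. This proves the claim, and gives
$$|\mathcal E|=2\Lambda C,\qquad |\mathcal N|=1+C\big(2\Lambda(M-1)-1\big).$$

#### 3) Phase 1

Send all checks except those of the closing stars, $M$ per blind slot. Without the closing stars, no node has two incoming edges. As in (7), the users obtain $\hat w^{(1)}$ such that $Q(w-\hat w^{(1)})$ vanishes outside the closing rows.

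#### 4) Phase 2

The transmitter now knows $\hat w^{(1)}$. It uses one blind slot $\sigma=(b,\tau)$ for each pair $(b,\tau)$. Antenna $j$ sends the entry of $Q(w-\hat w^{(1)})$ in the closing row of loop $(b,\tau,j)$. With $J_\sigma$ defined as before,
$$Q(w-\hat w^{(1)})=\sum_\sigma J_\sigma x_\sigma .$$
Denote the parameters of this slot by $(z^\sigma,G_\sigma)$.

We seek combiners with
$$Q\Omega_\sigma=J_\sigma G_\sigma^{-1}+F_\sigma .$$
Here $F_\sigma$ is zero outside column 2. In that column, it has an entry $R_{\chi\sigma}$ in the opening row of each loop $\chi$, an entry $R'_{\chi\sigma}$ in its closing row, and zeros elsewhere.

Apply Lemma 2. Along the two paths of loop $\chi=(b',\tau',j)$, the quantity $\widetilde\Gamma$ can be nonzero on only two edges. It equals $R_{\chi\sigma}$ on the first edge of path 1. It equals $\beta_{\chi\sigma}+R'_{\chi\sigma}$ on the last edge of path 2, where
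$$\beta_{\chi\sigma}=\begin{cases}(G_\sigma^{-1})_{j,2}-z^\sigma_{i_0}(G_\sigma^{-1})_{j,1},&\sigma=(b',\tau'),\\ 0,&\text{otherwise.}\end{cases}$$
Both paths multiply the base value of $c$ by the same product of factors. The two values that (6) assigns to the top therefore agree exactly when
$$R_{\chi\sigma}\,\pi_{b',\tau'}(z^\sigma)=\beta_{\chi\sigma}+R'_{\chi\sigma}.\tag{8}$$
So the combiners exist if (8) holds for all $\chi$ and $\sigma$.

For each $j$, let $R_j$ and $R'_j$ collect the rows of loops with last label $j$. Define the diagonal matrix
$$B_j=\operatorname{diag}_\sigma\big(\beta_{(\sigma,j),\sigma}/\pi_\sigma(z^\sigma)\big),$$
and choose
$$R_j=YB_j,\qquad R'_j=\big(Y\circ\Pi-\operatorname{diag}(\pi_\sigma(z^\sigma))\big)B_j .$$
Then (8) holds, and Lemma 3 bounds the rank of both matrices by $N$. These choices depend on all channels of Phase 2, but they are needed only after that phase.

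The users form $\hat w^{(2)}=\hat w^{(1)}+\sum_\sigma\Omega_\sigma G_\sigma x_\sigma$. Then
$$Q(w-\hat w^{(2)})=-\sum_\sigma F_\sigma G_\sigma x_\sigma .$$
The opening entries of this vector lie in the range of $R$, and its closing entries lie in the range of $R'$. All other entries vanish. The vector therefore lies in a known subspace of dimension at most $2MN=2C/p^v$.

#### 5) Phases 3 and 4

The transmitter broadcasts the coordinates of this vector in that subspace, one per slot. Each user applies a fixed right inverse of $Q$ and adds its part of the result to its estimate. The remaining error lies in $\mathcal K$ and is delivered by Lemma 1.

#### 6) DoF calculation

As $n_1\to\infty$ with $p$ fixed, the costs per loop are as follows.

| | Phases 1 and 2 | Phase 3 | Phase 4 |
|---|---|---|---|
| Slot type | blind | blind | informed |
| Slots per loop | $2\Lambda-1/M$ | $2/p^v$ | $2\Lambda(M-1)-1$ |

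Let $u=2\Lambda M-1-1/M$ be the sum of the first and last entries. Each loop carries $Mu$ symbols, and $Mp\le u\le2Mvp$. Also,
$$\frac{2\Lambda-1/M}{u}=\frac1M+\frac1{M^2u}.$$
If $\delta\le1/(2M^3vp)$, then $\delta\le 1/(M^2u)$, and (4) gives
$$L(\gamma)\ge\frac{Mu}{u+2p^{-v}}\ge M-\frac2{p^{v+1}} .$$
For $\delta\le1/(4M^3v)$, choose $p=\lfloor1/(2M^3v\delta)\rfloor$. Then $p\ge2$ and $p\ge1/(4M^3v\delta)$. This proves the upper bound on the loss in Theorem 3.

### E. Scheme $\mathcal X_3$: evolving CSIT

Scheme $\mathcal X_3$ runs both phases of $\mathcal X_1$ in every slot. The lowest $1-\alpha_t$ fraction of the signal digits carries checks. The highest $\alpha_t$ fraction carries residuals from earlier blocks.

The checks of $\mathcal X_1$ have integer coefficients. Residuals can therefore be split into digits and moved between slots of different quality. Each unit of check traffic creates $M-1$ units of residual traffic, so the layers balance when $\bar\alpha=(M-1)(1-\bar\alpha)$. Section VI gives the full proof.

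## IV. Outer bound

We prove (2). Together with $\mathcal X_1$ and $\mathcal X_2$, this completes Theorems 2 and 3.

The proof counts blind slots at which a new polynomial relation appears among the precoders. Such slots must be numerous when $\gamma>1/M$. On the other hand, each unused transmit dimension can account for only a bounded number of them.

*Proof of (2).* Take a decodable scheme with $n$ slots and $d=\sum_kd_k$ symbols. Let $r=Mn-d$. Fix a channel realization for which (1) and (3) hold.

**Step 1: a matrix of small rank.** By (1), the matrix $V=[V_1\ \cdots\ V_K]$ has rank $d$. Also by (1), the matrix
$$E=I_{Mn}-\sum_kV_kA_kH_k$$
satisfies $EV=0$. So $r\ge0$, and $E=UZ$ for some $U\in\mathbb C^{Mn\times r}$ and $Z\in\mathbb C^{r\times Mn}$.

Let $J_s\in\mathbb C^{Mn\times M}$ have the identity in the rows of slot $s$ and zeros elsewhere. Let $A_{k,s}$ be column $s$ of $A_k$, and put $Z_s=ZJ_sG_s^{-1}$. By (3),
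$$J_sG_s^{-1}-UZ_s=\sum_k\lambda_{k,s}V_kA_{k,s}f_k(z_s).\tag{9}$$

**Step 2: polynomial relations.** Set $j=\lceil v/\delta\rceil-1$ and $m_j=\binom{j+v}{v}$. Consider $M\times Mn$ matrices $\Xi(z)$ whose entries are polynomials in $z\in\mathbb C^v$ of total degree at most $j$. Write $\Xi_s=\Xi J_s$ for the block belonging to slot $s$.

Let $\mathcal S_t$ be the vector space of those $\Xi$ such that $\Xi_s=0$ unless $s$ is blind and $s\le t$, and
$$f_k(z)\,\Xi(z)\,V_k=0\quad\text{identically in }z,\ \text{for every }k.\tag{10}$$
Multiply (9) on the left by $\Xi(z_s)$ and take the trace. By (10), the right-hand side vanishes. Hence, for every $\Xi\in\mathcal S_n$ and every slot $s$,
$$\operatorname{tr}\big(\Xi_s(z_s)G_s^{-1}\big)=\operatorname{tr}\big(\Xi(z_s)UZ_s\big).\tag{11}$$

Call a slot $t$ *critical* if $\mathcal S_t\ne\mathcal S_{t-1}$, where $\mathcal S_0=\{0\}$. Critical slots are blind.

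**Step 3: there are many critical slots.** There are $\gamma n$ blind slots, so an element of $\mathcal S_n$ has $M^2\gamma n\,m_j$ unknown coefficients. Condition (10) consists of $d$ polynomial identities of degree at most $j+1$. These impose at most
$$d\binom{j+1+v}{v}=d\,m_j\Big(1+\frac v{j+1}\Big)$$
linear constraints. Each critical slot raises the dimension of $\mathcal S_t$ by at most $M^2m_j$. Using $d\le Mn$, $j+1\ge v/\delta$ and $M\ge2$,
$$\#\{\text{critical slots}\}\ \ge\ \gamma n-\frac nM\Big(1+\frac v{j+1}\Big)\ \ge\ \frac{n\delta}2 .\tag{12}$$

**Step 4: there are few critical slots.** The space $\mathcal S_t$ depends only on the precoders of blind slots up to $t$. These are functions of the channels of blocks *before* the block containing $t$. This is the only use of the feedback delay.

For a critical slot $t$, use a fixed Gaussian elimination rule to choose $\Xi^{(t)}\in\mathcal S_t$ with $\Xi^{(t)}_t\ne0$. Given the earlier blocks, the map
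$$(z,G)\mapsto\operatorname{tr}\big(\Xi^{(t)}_t(z)G^{-1}\big)$$
is a fixed nonzero rational function. The pair $(z_t,G_t)$ is independent of those blocks and has a density. So, almost surely, the left side of (11) is nonzero for $\Xi=\Xi^{(t)}$ and $s=t$, simultaneously for all critical $t$. For $s>t$ it is zero, because $\Xi^{(t)}_s=0$.

Put $\Theta_t(z)=\Xi^{(t)}(z)U$. This is an $M\times r$ matrix of polynomials of degree at most $j$. By (11),
$$\operatorname{tr}\big(\Theta_t(z_t)Z_t\big)\ne0,\qquad \operatorname{tr}\big(\Theta_t(z_s)Z_s\big)=0\quad(s>t).$$
The $\Theta_t$ are therefore linearly independent. Indeed, given a nontrivial linear relation, let $s$ be its largest index with a nonzero coefficient. Applying $\Theta\mapsto\operatorname{tr}(\Theta(z_s)Z_s)$ gives a contradiction.

The $\Theta_t$ lie in a space of dimension $Mr\,m_j$, so
$$\#\{\text{critical slots}\}\le Mr\,m_j .\tag{13}$$

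**Step 5: conclusion.** We have $m_j\le(j+1)^v\le((v+1)/\delta)^v$. Combining (12) and (13),
$$M-\frac dn=\frac rn\ge\frac{\delta}{2Mm_j}\ge\frac{\delta^{v+1}}{2M(v+1)^v}.$$
The bound does not depend on $n$, so it holds for $L(\gamma)$. ∎

**Remark.** The bound also covers nonlinear analog schemes in which the encoders are holomorphic in the symbols and the decoders are holomorphic in the noiseless outputs. Differentiating the decoding identities at a fixed symbol vector gives (1), with precoders that obey the same causality constraints.

## V. Conclusions

With at least $M+2$ users, an average CSIT quality of $1-1/M$ suffices for the full DoF. For linear schemes with late feedback, this is the exact requirement, however many users are added. With at least $M+3$ users, further delay is penalized by a power law of exponent $(M-1)(K-M-1)+1$, so the linear tradeoff is not polygonal.

Two questions remain open. The first is whether (2) holds for arbitrary codes; by Corollary 3.1, a polygonal optimal tradeoff would require nonlinear codes. The second is the exact exponent of the loss when $K=M+2$ and $M\ge3$.

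## VI. Appendix: Further details on $\mathcal X_3$

We prove Theorem 1. Use the stars of $\mathcal X_1$ with a large $N$, and let $n_B$, $n_I$, $d$ be as in Section III-C. "Integer" means Gaussian integer.

Choose a large integer $J$ and integers $0\le b_t\le J\alpha_t$ such that $\sum_tb_t/(JT)$ is arbitrarily close to $1-1/M$. Put
$$\varrho=\lfloor c_0P^{1/(2J)}\rfloor,\qquad q_t=\varrho^{J-b_t},$$
where the constant $c_0\le 1$ is chosen below. A *packet* is an integer vector of $\mathcal K$ whose free coordinates have real and imaginary parts in $[0,\varrho)$.

For each position $t$, cut the slots at that position in successive blocks into *runs* of $n_I$ slots. Separately, cut the same slots into *rounds* of $n_B$ slots. Every slot thus belongs to one run and one round.

Fix $\epsilon>0$. Each run or round involves finitely many noises, normalized estimation errors, and rational functions of channels or estimates. Outside an event of probability $\epsilon/(J+1)$, all of these are bounded by a constant independent of $P$. The $O(\cdot)$ terms below refer to this case.

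*Upper layer, for $b_t\ge1$.* A run carries $b_t$ packets $\kappa^{(0)},\dots,\kappa^{(b_t-1)}$, combined as
$$\kappa=\sum_j(C_1\varrho)^j\kappa^{(j)}\in\mathcal K .$$
The real and imaginary parts of all packet entries lie in $[0,M\varrho)$. With $C_1=M$, a user can therefore read its part of each packet from its part of $\kappa$.

Apply Lemma 1 to $C_2q_t\kappa$, using the normal form of the current *estimates* in place of that of the channels. Call the resulting input $x^{\rm up}$. Replace it by zero if its norm exceeds $C_3\varrho^J$. Set $x^{\rm up}=0$ when $b_t=0$.

The actual input, defined below, differs from $x^{\rm up}$ by $O(q_t)$. Since $P^{-\alpha_t/2}\le c_0\varrho^{-b_t}$, the estimation error adds $O(c_0C_3q_t)$ to the received signal. Choose $C_2$ large, then $C_3$ large, and then $c_0$ small. Each user then recovers its part of $\kappa$ exactly by rounding, and the power constraint holds.

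*Lower layer, for $b_t<J$.* A round carries $d$ integer symbols $w$. Their real and imaginary parts are multiples of a constant $C_0$ in $[0,q_t-C_0]$.

In each slot of the round, send an integer vector $x_s$ that is within $O(q_t)$ of $x^{\rm up}$ and is congruent modulo $q_t$ to that slot's entries of $Qw$. When $b_t=J$, send $x^{\rm up}$ itself.

Form $\hat w=\sum_s\Omega_sG_sx_s$ as in (7). Each user knows its part of $\hat w$ up to an error $O(1)$. The vector $Q\hat w=\sum_sJ_sx_s$ is integer and is congruent to $Qw$ modulo $q_t$.

After the round, the transmitter computes $\hat w$, rounds its free coordinates, and solves the checks for the other coordinates. This gives an integer vector $\tilde w$ with
$$Q\tilde w=Q\hat w,\qquad \tilde w-\hat w=O(1).$$
Let $\kappa'\in\mathcal K$ have the free coordinates of $w-\tilde w$, with real and imaginary parts reduced to $[0,q_t)$. Then $\kappa'\equiv w-\tilde w\pmod{q_t}$.

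Expanding these coordinates in base $\varrho$ splits $\kappa'$ into $J-b_t$ packets, which are queued for later runs. Once they arrive, each user knows its part of $w$ modulo $q_t$, up to an error $O(1)$. For large $C_0$, this determines its symbols.

*DoF calculation.* Per block, the rounds create $\sum_t(J-b_t)/n_B$ packets and the runs carry $\sum_tb_t/n_I$ packets. The ratio tends to 1 as $N$ and $J$ grow. We may therefore balance the queue by leaving a vanishing fraction of rounds without data.

A symbol at position $t$ carries $(1-b_t/J)\log P-O(1)$ bits. The total pre-log per slot tends to
$$\frac d{n_B}\cdot\frac1T\sum_t\Big(1-\frac{b_t}J\Big)\ \longrightarrow\ M^2\cdot\frac1M=M .$$

Decoding a round uses only that round and at most $J$ runs, and no run depends on earlier decoding. Each round therefore fails with probability at most $\epsilon$.

With independent uniform symbols, Fano's inequality shows that the mutual information between each user's symbols and its estimates retains a fraction $1-\epsilon$ of that user's pre-log. Independent repetitions of a long frame form a memoryless channel, so outer codes achieve these rates. Letting $\epsilon\to0$ completes the proof. ∎

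## VII. Appendix: Proof of Corollary 3.1

If $L$ were polygonal, then $M-L(1/M+\delta)$ would be an affine function of $\delta$ on some interval $(0,\delta_0)$. By Theorem 3, this function is $O(\delta^{v+1})$ with $v\ge 2$, so it vanishes identically. This contradicts (2).

If $D$ is polygonal, the same argument applied to $0\le M-D\le M-L$ shows that $D=M$ on an interval to the right of $1/M$. On that interval, $L<M$ by (2). ∎
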